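\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ini}{\sqsubseteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\cf}{cf}

\title[Counting spaces of functions in every uncountable weight]
{Counting spaces of continuous functions\\ in every uncountable weight}
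\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46B26, 46E15; Secondary 03E75, 54F05, 54G12}

\begin{document}

\begin{abstract}
We prove in \textsf{ZFC} that for every uncountable cardinal $\kappa$ the
Banach spaces $C(K)$, where $K$ is compact of weight $\kappa$, fall into
exactly $2^\kappa$ isomorphism types. Korpalski, Koszmider and Marciszewski
proved this for regular $\kappa$ and asked about singular cardinals.

In fact we find $2^\kappa$ such spaces none of which is isomorphic to a
subspace of a quotient of another. The compact spaces can be chosen scattered
of height $3$, or linearly ordered, or, if $\kappa\le 2^\omega$, separable and
scattered of height $4$. Neither height can be lowered in \textsf{ZFC}.
\end{abstract}

\maketitle

\section{Introduction}

Before one tries to classify the Banach spaces $C(K)$ of real continuous
functions on the compact spaces $K$ from some class, it is useful to know how
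many of them there are up to isomorphism. The weight of an infinite $K$ equals
the density of $C(K)$, so the basic form of this problem is the following.

Given a cardinal $\kappa$, what is the number of isomorphism types of spaces
$C(K)$ with $K$ of weight $\kappa$?

For $\kappa=\omega$ the answer is $\omega_1$, by the theorems of Bessaga and
Pe\l czy\'nski and of Miljutin (see \cite{Se71}). For every infinite $\kappa$
the number is at most $2^\kappa$. Korpalski, Koszmider and Marciszewski
\cite[Theorem 1.1]{KKM26} recently showed that this bound is attained when
$\kappa$ is uncountable and regular. They observed that it is also attained
when $2^\kappa=\kappa^+$, by Kislyakov's classification \cite{Ki75} of the
spaces $C([0,\alpha])$. They asked \cite[Question 9.1]{KKM26} whether for
singular $\kappa$ one can prove, with no extra hypothesis, that there are
$2^\kappa$ pairwise nonisomorphic spaces $C(K)$, or at least Banach spaces, of
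density $\kappa$. We answer this question affirmatively. All our results are
proved in \textsf{ZFC}.

\begin{theorem}\label{count}
Let $\kappa$ be an uncountable cardinal. There are exactly $2^\kappa$
isomorphism types of Banach spaces $C(K)$ with $K$ compact of weight $\kappa$.
The same holds for $K$ of cardinality $\kappa$, and for arbitrary Banach spaces
of density $\kappa$.
\end{theorem}

We obtain this from a much stronger statement. Inside each of three small
classes of compact spaces, the relation of embeddability between function
spaces contains a copy of the inclusion order on the nonempty subsets of
$\kappa$.

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable cardinal and let $\cK$ be one of the following
classes:
\begin{enumerate}[\rm(a)]
\item scattered compact spaces of height $3$, of weight and cardinality
$\kappa$;
\item zero-dimensional compact lines of weight $\kappa$;
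\item separable scattered compact spaces of height $4$ and weight $\kappa$,
provided that $\kappa\le 2^\omega$.
\end{enumerate}
There are spaces $\Omega_A\in\cK$, indexed by the nonempty sets $A\sub\kappa$,
such that for all $A,B$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $A\sub B$;
\item $\Omega_A$ is a continuous image of $\Omega_B$;
\item $C(\Omega_A)$ is isomorphic to a subspace of $C(\Omega_B)$;
\item some bounded linear operator from a closed subspace of $C(\Omega_B)$ into
$C(\Omega_A)$ has dense range.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{antichain}
Each of the classes in Theorem \ref{main} contains $2^\kappa$ spaces such that,
for any two distinct $K,L$ among them, $C(K)$ is not isomorphic to a subspace
of a quotient of $C(L)$.
\end{corollary}

For regular $\kappa$, the examples of \cite{KKM26} belong to class (a), and
\cite[Lemma 3.5]{KKM26} excludes operators with dense range defined on the
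whole space. It does not treat embeddings, and its proof relies on the
regularity of $\kappa$.

Parts (b) and (c) should be compared with two independence results. Under
Baumgartner's axiom all separable compact lines of weight $\omega_1$ have
isomorphic spaces $C(K)$, whereas there are $2^\kappa$ types in weight $\kappa$
if $\kappa\le 2^\omega<2^\kappa$ \cite[Theorems 1.2 and 1.3]{KKM26}; see
\cite{Ku26} for the pointwise topology. Similarly, under $\textsf{MA}(\kappa)$
all separable scattered compact spaces of height $3$ and weight $\kappa$ have
isomorphic spaces $C(K)$, whereas there are $2^{2^\omega}$ types in weight
$2^\omega$ \cite{CS+20}. By Theorem \ref{main}, both independence phenomena
disappear as soon as either separability or the other requirement is dropped.

The restrictions in Theorem \ref{main} are sharp. If $K$ has height $2$ and
weight $\kappa$, then $C(K)$ is isomorphic to $c_0(\kappa)$. The result of
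\cite{CS+20} just quoted shows that $4$ cannot be replaced by $3$ in (c).
Finally, a separable compact space has weight at most $2^\omega$.

As in \cite{KKM26}, we start from ladder systems on disjoint stationary sets.
Trees with $\omega+1$ levels built from ladders, and their lexicographic
orders, are classical tools; see Baumgartner \cite{Ba76} and Shelah
\cite[Chapter VIII]{Sh90}. Shelah \cite{Sh14} uses such trees to obtain many
nonembeddable structures in all uncountable cardinalities, and stationary sets
on several cardinals at once occur in his work on incompactness \cite{Sh85}.
D\v zamonja \cite{Dz14} applied related methods to a restricted class of
positive embeddings of spaces $C(K)$. Our proofs do not depend on the results
of these papers.

For singular $\kappa$, the obstacle to putting together examples of smaller
regular weights is that a stationary subset of a large cardinal may reflect,
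and so imitate a stationary subset of a smaller one. We avoid it by
interleaving \emph{two} ladders. One converges to a point of a large regular
cardinal $\lambda<\kappa$. The other converges to a point of $\cf(\kappa)^+$
and records which $\lambda$ is being used. The linear structure then allows us
to cancel, by a subtraction, everything that does not depend on the second
ladder. Cardinal arithmetic plays no role in the argument.
\medskip

The paper has the following structure. Section \ref{sec-prelim} fixes the
terminology. In Section \ref{sec-orders} we define linear orders $P_A$ for
$A\sub\kappa$, and in Section \ref{sec-key} we prove the combinatorial result,
Theorem \ref{key}, on which everything else rests. Section \ref{sec-operators}
turns it into a statement about operators. The three families of compact spaces
are constructed in Section \ref{sec-compacta}, which ends with the proofs of
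the results stated above. Section \ref{sec-remarks} contains some further
consequences and a question.

\section{Preliminaries}\label{sec-prelim}

\subsection{Set-theoretic terminology}

For a regular uncountable cardinal $\lambda$, let
$E^\lambda_\omega=\{\alpha<\lambda:\cf(\alpha)=\omega\}$. This set is
stationary, and by Solovay's theorem it splits into $\lambda$ pairwise disjoint
stationary sets. We also use Fodor's theorem: a regressive function on a
stationary subset of $\lambda$ is constant on a stationary set. For both see
\cite[Chapter 8]{Je03}.

For sequences $p,q$ of length at most $\omega$, we write $p\ini q$ if $p$ is an
initial segment of $q$, possibly equal to $q$. We put $e(p,q)=1$ if $p\ini q$,
and $e(p,q)=0$ otherwise. The length of $p$ is $|p|$, its initial segment of
length $n$ is $p|n$, and $p\wedge q$ is the longest common initial segment of
$p$ and $q$. If $t$ is finite, $t\cat\alpha$ is $t$ followed by $\alpha$.

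\subsection{Elementary submodels}

Let $H=H(\chi)$, where $\chi$ is a regular cardinal large enough for $H$ to
contain all the objects under discussion. By a \emph{model} we mean an
elementary submodel of $(H,\in)$, possibly $H$ itself. Anything definable in
$H$ from elements of a model belongs to that model. The following facts are
standard (cf.\ \cite{Do88,Je03}).

\begin{fact}\label{subset}
Let $M$ be a model and $x\in M$. If $x$ is countable, then $x\sub M$. The same
holds if $|x|<\lambda$, where $\lambda$ is a cardinal such that $M\cap\lambda$
is an ordinal.
\end{fact}

\begin{fact}\label{chain}
Let $\lambda<\chi$ be regular and uncountable, and let $X\sub H$ satisfy
$|X|<\lambda$. There is a continuous increasing chain of models
$(M^\alpha)_{\alpha<\lambda}$ such that $X\cup\{\lambda\}\sub M^0$ and, for all
$\alpha<\lambda$,
\[|M^\alpha|<\lambda,\qquad M^\alpha\cap\lambda\in\lambda,\qquad
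M^\alpha\in M^{\alpha+1}.\]
The set $\{\alpha<\lambda:M^\alpha\cap\lambda=\alpha\}$ is a club in $\lambda$.
\end{fact}

\subsection{Compact spaces and their function spaces}

Compact spaces are Hausdorff and Banach spaces are real. A \emph{compact line}
is a linearly ordered set that is compact in its order topology. The
\emph{height} of a scattered space $K$ is the least $\alpha$ for which the
Cantor--Bendixson derivative $K^{(\alpha)}$ is empty. The weight of a compact
space does not exceed its cardinality, and the weight of an infinite
zero-dimensional compact space is the number of its clopen sets \cite{En89}.

We identify $C(K)^*$ with the space of signed Radon measures on $K$, and write
$\delta_z$ for the point mass at $z$. By Rudin's theorem, if $K$ is scattered
then every element of $C(K)^*$ has the form $\sum_{z\in K}a_z\delta_z$ with
$\sum_z|a_z|<\infty$ \cite[Theorem 19.7.6]{Se71}.

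\subsection{Functions of bounded variation}

Let $(P,\prec)$ be a linear order. A function $F:P\to\bR$ has \emph{bounded
variation} if it is a difference of two bounded nondecreasing functions. Such a
function has a left limit $F(q^-)$, the limit of $F$ along $\{p:p\prec q\}$, at
each point $q$ other than the least one. If $p\prec q$ and $F$ is constant on
$[p,q)$, then $F(q^-)=F(p)$.

The characteristic function of a convex subset of $P$ is a difference of two
nondecreasing $\{0,1\}$-valued functions. Hence any combination of such
characteristic functions with absolutely summable coefficients has bounded
variation. For a finitely supported $c:P\to\bQ$ we write
$\langle c,F\rangle=\sum_{p\in P}c(p)F(p)$.

\section{Linear orders built from pairs of ladders}\label{sec-orders}

From now on $\kappa$ is a fixed uncountable cardinal. For each $\gamma<\kappa$
of cofinality $\omega$, fix a strictly increasing sequence
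$\nu_\gamma:\omega\to\gamma$ with supremum $\gamma$. Let $\nu_0$ be the
constant sequence $0$.

We choose a cardinal $\mu$ and, for every $i<\kappa$, a regular uncountable
cardinal $\lambda_i$ with $\mu<\lambda_i\le\kappa$, a nonempty set
$R_i\sub\mu$ and a stationary set $S_i\sub E^{\lambda_i}_\omega$, as follows.

If $\kappa$ is regular, let $\mu=1$, $R_i=\{0\}$ and $\lambda_i=\kappa$, and
let the sets $S_i$ be pairwise disjoint.

If $\kappa$ is singular, let $\mu=\cf(\kappa)^+<\kappa$. Take regular cardinals
$\lambda^\xi\in(\mu,\kappa)$, for $\xi<\cf(\kappa)$, with supremum $\kappa$.
Take pairwise disjoint stationary sets $R^\xi\sub E^\mu_\omega$ for
$\xi<\cf(\kappa)$. For each $\xi$ take pairwise disjoint stationary sets
$S^\xi_\zeta\sub E^{\lambda^\xi}_\omega$ for $\zeta<\lambda^\xi$. There are
$\kappa$ pairs $(\xi,\zeta)$ in all. Enumerate them without repetitions by the
ordinals $i<\kappa$, and if $(\xi,\zeta)$ is the $i$th pair, put
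$\lambda_i=\lambda^\xi$, $R_i=R^\xi$ and $S_i=S^\xi_\zeta$.

In both cases, any two distinct $i,j<\kappa$ satisfy at least one of the
following conditions:
\begin{enumerate}[(I)]
\item $\lambda_i=\lambda_j$ and $S_i\cap S_j=\emptyset$;
\item $\kappa$ is singular and $R_i\cap R_j=\emptyset$.
\end{enumerate}

\begin{definition}
For $i<\kappa$, $\beta\in R_i$ and $\gamma\in S_i$, let
\[b(i,\beta,\gamma)=\big(i,\nu_\beta(0),\nu_\gamma(0),\nu_\beta(1),
\nu_\gamma(1),\dots\big)\in\kappa^\omega,\]
and let $\cB_i=\{b(i,\beta,\gamma):\beta\in R_i,\ \gamma\in S_i\}$. Let $W$ be
the set of all nonempty finite sequences of ordinals $\le\kappa$. For
$A\sub\kappa$ put
\[P_A=\{\emptyset\}\cup W\cup\bigcup_{i\in A}\cB_i .\]
We order $P_A$ lexicographically: $p\prec q$ if either $p$ is a proper initial
segment of $q$, or $p(n)<q(n)$ at the first place $n$ where $p$ and $q$ differ.
\end{definition}

Different triples $(i,\beta,\gamma)$ give different sequences, and
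$|P_A|=\kappa$. For $t\in P_A$, the set $\{p\in P_A:t\ini p\}$ is convex and
has least element $t$. We need one property of these orders.

\begin{lemma}\label{countable}
If $F:P_A\to\bR$ has bounded variation, then there is a countable set
$Z\sub P_A$ such that $F$ is constant on every convex set disjoint from $Z$.
\end{lemma}

\begin{proof}
We may assume that $F$ is nondecreasing. Let $r$ be a rational number for which
$E=\{p\in P_A:F(p)\ge r\}$ is nonempty. It suffices to find a countable set
$Z_r$ that meets every interval $[p,q]$ with $p\notin E$ and $q\in E$, since
the union of the sets $Z_r$ is then as required.

If $E$ has a least element, let $Z_r$ consist of this element. Otherwise we
construct finite sequences $t_n$ of length $n$ such that $t_n$ has an extension
in $E$ and no element of $E$ precedes $t_n$. Start with $t_0=\emptyset$. Given
$t_n$, note that $t_n\notin E$, as $E$ has no least element. So there is a
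least $\alpha$ such that $t_n\cat\alpha$ has an extension in $E$, and we put
$t_{n+1}=t_n\cat\alpha$. An element of $E$ preceding $t_{n+1}$ would lie
strictly between $t_n$ and $t_{n+1}$. It would thus extend $t_n\cat\alpha'$ for
some $\alpha'<\alpha$, which is impossible.

Let $b=\bigcup_nt_n$ and $Z_r=\{t_n:n<\omega\}\cup(\{b\}\cap P_A)$. Take
$p\notin E$ and $q\in E$. If $p\preceq t_n$ for some $n$, then $t_n\in[p,q]$.
If not, then for every $n$ the point $p$ lies between $t_n$ and an extension of
$t_n$ belonging to $E$, so $t_n\ini p$. In this case $p=b\in Z_r$.
\end{proof}

\section{The main combinatorial result}\label{sec-key}

The next theorem says that, if $i\notin B$, the relation $w\ini b$ between $W$
and $\cB_i$ cannot be imitated by functions of bounded variation on $P_B$. The
separable space $Y$ in its statement is needed only for part (c) of Theorem
\ref{main}.

\begin{theorem}\label{key}
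Let $B\sub\kappa$ and $i\in\kappa\sm B$, and let $Y$ be a separable normed
space. Suppose that we are given
\begin{itemize}
\item for each $w\in W$, a function $F_w:P_B\to\bR$ of bounded variation and a
vector $y_w\in Y$;
\item for each $b\in\cB_i$, a finitely supported function $c_b:P_B\to\bQ$ and a
functional $y_b^*\in Y^*$.
\end{itemize}
Then there are $w\in W$ and $b\in\cB_i$ such that
\[\big|\langle c_b,F_w\rangle+y_b^*(y_w)-e(w,b)\big|>1/8 .\]
\end{theorem}

We fix these data for the rest of the section, and write $P=P_B$ and
$\lambda=\lambda_i$. For each $w\in W$, let $Z_w$ be a countable set given by
Lemma \ref{countable} for $F_w$. By \emph{the parameters} we mean $\kappa$,
$\mu$, $i$, $P$, $Y$ and the families $(\nu_\gamma)_\gamma$, $(F_w)_w$,
$(Z_w)_w$, $(y_w)_w$. All models in this section are assumed to have the
parameters as elements. By Fact \ref{subset}, if $w\in W$ belongs to a model,
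then $Z_w$ is included in it. If $p\in P$ belongs to a model, then so do all
entries of $p$, and for finite $p$ the converse holds too.

Take a chain $(N^\alpha)_{\alpha<\lambda}$ as in Fact \ref{chain}, with
$\mu\sub N^0$. Since $S_i$ is stationary, we can fix $\gamma\in S_i$ with
$N^\gamma\cap\lambda=\gamma$. Put
\[N=N^\gamma,\qquad N_m=N^{\nu_\gamma(m)}\quad(m<\omega).\]
Then $N=\bigcup_mN_m$ and $N_m\in N_{m+1}$. The ordinal $N_m\cap\lambda$
belongs to $N\cap\lambda$, so
\begin{equation}\label{below}
N_m\cap\lambda<\gamma\quad\text{for all }m.
\end{equation}

\begin{lemma}\label{closure}
If $\xi\le\kappa$ and $\xi=\sup(N_m\cap\xi)$, then $\xi\in N_{m+1}$.
\end{lemma}

\begin{proof}
The set of all such $\xi$ belongs to $N_{m+1}$. The map
$\xi\mapsto\min(N_m\cap[\xi,\kappa])$ is injective on it, so its cardinality is
at most $|N_m|<\lambda$. Now apply Fact \ref{subset}.
\end{proof}

\begin{lemma}\label{gap}
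Let $N'$ be a model, $p\in P$ and $n<|p|$. Suppose that $p|n\in N'$ and
$p(n)<\kappa$. Then there is $q\in P\cap N'$ such that $p\prec q$, and every
$r\in[p,q)\cap N'$ satisfies $n<|r|$ and $r(n)=p(n)$.
\end{lemma}

\begin{proof}
Let $\alpha^*\le\kappa$ be the least ordinal in $N'$ greater than $p(n)$, and
put $q=(p|n)\cat\alpha^*$. Every $r\in[p,q)$ properly extends $p|n$ and
satisfies $p(n)\le r(n)<\alpha^*$. If $r\in N'$, then $r(n)\in N'$, so
$r(n)=p(n)$.
\end{proof}

\begin{lemma}\label{gapm}
If $p\in P\sm N$ and $m<\omega$, then there is $q\in P\cap N_m$ such that
$p\prec q$ and $[p,q)\cap N_m=\emptyset$.
\end{lemma}

\begin{proof}
We claim that some entry of $p$ lies outside $N_m$. This is clear if $p$ is
finite. If $p=b(j,\beta',\gamma')$ had all its entries in $N_m$, then we would
have $j\in N_m$, $\beta'\in\mu\sub N_m$ and, by Lemma \ref{closure},
$\gamma'\in N_{m+1}$. This would give $p\in N$.

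Let $p(n)$ be the first entry outside $N_m$. It is not $\kappa$, because
$\kappa\in N_m$. Apply Lemma \ref{gap} with $N'=N_m$.
\end{proof}

\begin{definition}
Let $M$ be a model. A point $p\in P$ is \emph{$M$-good} if either $p\in N$, or
there is $q\in P\cap N$ such that $p\prec q$ and
$[p,q)\cap M\cap N=\emptyset$.
\end{definition}

Observe that if $M\sub M'$, then every $M'$-good point is $M$-good. The next
lemma is the only place where the assumption $i\notin B$ is used.

\begin{lemma}\label{good}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $\kappa$ is regular, then every $p\in P$ is $H$-good.
\item Let $\kappa$ be singular, and let $M$ be a model such that
$(N_m)_{m<\omega}\in M$ and $M\cap\mu=\beta$ for some $\beta\in R_i$. Then
every $p\in P\sm M$ is $M$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together, taking $M=H$ in (a).

Suppose first that some entry of $p$ lies outside $M\cap N$, and let $p(n)$ be
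the first one. Then $p|n\in N$ and $p(n)<\kappa$. Let $q$ be given by Lemma
\ref{gap} for $N'=N$. An element of $[p,q)\cap M\cap N$ would have $p(n)$ as an
entry, forcing $p(n)\in M\cap N$. So there is no such element, and $p$ is
$M$-good.

Suppose now that all entries of $p$ lie in $M\cap N$. We show that $p\in N$.
This is clear for finite $p$, so let $p=b(j,\beta',\gamma')$. Here $j\in B$,
hence $j\ne i$. Since $j\in M\cap N$ and $\beta'\in\mu\sub N$, it is enough to
show that $\gamma'\in N$.

If $i,j$ satisfy (I), then all terms of $\nu_{\gamma'}$ lie in
$N\cap\lambda=\gamma$, so $\gamma'\le\gamma$. As $\gamma'\in S_j$ and
$\gamma\in S_i$, we get $\gamma'<\gamma$, and so $\gamma'\in N$. This completes
the proof of (a).

If $i,j$ satisfy (II), then all terms of $\nu_{\beta'}$ lie in
$M\cap\mu=\beta$, so $\beta'\le\beta$. As $\beta'\in R_j$ and $\beta\in R_i$,
we get $\beta'<\beta$, and so $\beta'\in M$. Assume that $\gamma'\notin N$. Let
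$\rho=\min(N\cap[\gamma',\kappa])$, and choose $m$ with $\rho\in N_m$. By Lemma
\ref{closure}, $\sup(N_m\cap\gamma')<\gamma'$. Hence some term $\alpha$ of
$\nu_{\gamma'}$ exceeds $\sup(N_m\cap\gamma')$, and then
\[\rho=\min(N_m\cap[\alpha,\kappa]).\]
Since $\alpha,N_m\in M$, it follows that $\rho\in M$. All terms of
$\nu_{\gamma'}$ lie in $N$, so
\[\gamma'=\sup(N\cap\rho).\]
Since $\rho,N\in M$, it follows that $\gamma'\in M$. Thus $j,\beta',\gamma'$
all belong to $M$, and therefore $p\in M$. This contradicts the hypothesis of
(b).
\end{proof}

A combination of good points acts, on the relevant part of $W$, like an object
from one of the models $N_m$.

\begin{lemma}\label{reflect}
Let $M$ be a model, and let $c:P\to\bQ$ be supported by a finite set of
$M$-good points. Then there are $m<\omega$ and a function $h:W\to\bR$ such that
$h\in N_m$ and
\[h(w)=\langle c,F_w\rangle\quad\text{for all }
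w\in W\cap\big(N_m\cup(M\cap N)\big).\]
\end{lemma}

\begin{proof}
For each $p\notin N$ in the support of $c$, fix a point $q_p\in N$ witnessing
that $p$ is $M$-good. Choose $m$ so that $N_m$ contains all these points $q_p$,
as well as all points of the support that belong to $N$. It suffices to find,
for each $p$ in the support, a function $h_p\in N_m$ with $h_p(w)=F_w(p)$ for
all $w$ as in the statement. We can then take $h=\sum_pc(p)h_p$.

If $p\in N$, then $p\in N_m$, and we put $h_p(w)=F_w(p)$ for all $w\in W$.

If $p\notin N$, let $q\in N_m$ be given by Lemma \ref{gapm}, and put
$h_p(w)=F_w(q^-)$ for all $w\in W$. This function belongs to $N_m$. Since
$q_p\in N_m$ and $p\prec q_p$, we have $q\preceq q_p$. Therefore $[p,q)$ is
disjoint from both $N_m$ and $M\cap N$. If $w$ belongs to one of these two
sets, then $Z_w$ is included in that set. So $F_w$ is constant on $[p,q)$, and
$h_p(w)=F_w(p)$.
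\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Assume, on the contrary, that
\begin{equation}\label{approx}
\big|\langle c_b,F_w\rangle+y_b^*(y_w)-e(w,b)\big|\le 1/8
\quad\text{for all }w\in W,\ b\in\cB_i .
\end{equation}

\emph{Step 1.} We find a model $M$, a sequence $b=b(i,\beta,\gamma)\in\cB_i$, a
finitely supported $c:P\to\bQ$ and $y^*\in Y^*$ such that, with
$G(w)=\langle c,F_w\rangle+y^*(y_w)$, the following hold:
\begin{enumerate}[(i)]
\item all entries of $b$ belong to $M\cap N$;
\item all points of the support of $c$ are $M$-good;
\item $G(b|n)\ge 3/4$ for all sufficiently large $n$;
\item $G(w)\le 1/4$ whenever $w\in W$ and $w\not\ini b$.
\end{enumerate}

If $\kappa$ is regular, take $M=H$, $b=b(i,0,\gamma)$, $c=c_b$ and $y^*=y_b^*$.
Then (i) holds because $i\in N$ and $\gamma\sub N$, (ii) is Lemma
\ref{good}(a), and (iii) and (iv) follow from \eqref{approx}.

Let $\kappa$ be singular. Take a chain $(M^\alpha)_{\alpha<\mu}$ as in Fact
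\ref{chain}, now for the cardinal $\mu$, with $\gamma\in M^0$ and
$(N_m)_{m<\omega}\in M^0$. The set
$R=\{\beta\in R_i:M^\beta\cap\mu=\beta\}$ is stationary in $\mu$. For
$\beta\in R$, let $d_\beta:P\to\bQ$ agree with $c_{b(i,\beta,\gamma)}$ on
$P\cap M^\beta$ and vanish elsewhere. Its support is a finite subset of
$M^\beta$, so
\[d_\beta\in M^\beta=\bigcup_{\alpha<\beta}M^\alpha .\]
By Fodor's theorem, a single $M^\alpha$ contains $d_\beta$ for stationarily
many $\beta\in R$. Since $|M^\alpha|<\mu$, there are $\beta<\beta'$ in $R$ with
$d_\beta=d_{\beta'}$. Put
\begin{gather*}
M=M^\beta,\qquad b=b(i,\beta,\gamma),\qquad b'=b(i,\beta',\gamma),\\
c=c_b-c_{b'},\qquad y^*=y_b^*-y_{b'}^* .
\end{gather*}
We have $i\in M\cap N$ and $\beta\sub M\cap N$. The terms of $\nu_\gamma$ lie
in $N$ because $\gamma\sub N$, and in $M$ because $\gamma\in M$. This gives
(i). Next,
\[c=(c_b-d_\beta)-(c_{b'}-d_{\beta'}).\]
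The first bracket is supported outside $M^\beta$ and the second outside
$M^{\beta'}$. By Lemma \ref{good}(b), each point of the support of $c$ is
$M^\beta$-good or $M^{\beta'}$-good. As $M^\beta\sub M^{\beta'}$, we obtain
(ii). Finally, \eqref{approx} gives
\[\big|G(w)-\big(e(w,b)-e(w,b')\big)\big|\le 1/4\quad\text{for all }w\in W.\]
This implies (iv) and, since $b\ne b'$, also (iii).
\medskip

\emph{Step 2.} By (ii), we can take $m$ and $h$ as in Lemma \ref{reflect}. By
\eqref{below} and (iii), there is $k$ such that $\nu_\gamma(k)\notin N_m$ and
the sequence $w=b|(2k+3)$ satisfies $G(w)\ge 3/4$. The last entry of $w$ is
$\nu_\gamma(k)$, so $w\notin N_m$. On the other hand, $w\in M\cap N$ by (i).

Let $W'$ be the set of all elements of $W$ of length $2k+3$. The metric space
$\bR\times Y$ is separable, so there is a countable $W_0\sub W'$ such that
\[\{(h(v),y_v):v\in W_0\}\quad\text{is dense in}\quad
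\{(h(v),y_v):v\in W'\}.\]
By elementarity we can choose $W_0\in N_m$, and then $W_0\sub N_m$. Since $y^*$
is continuous, there is $v\in W'\cap N_m$ with
\[\big|\big(h(v)+y^*(y_v)\big)-\big(h(w)+y^*(y_w)\big)\big|<1/4 .\]
As $v\in N_m$ and $w\in M\cap N$, the choice of $h$ turns this into
$|G(v)-G(w)|<1/4$. Hence $G(v)>1/2$. However, $v\ne w$ because $w\notin N_m$,
and $v$ has the same length as $w$. So $v\not\ini b$, which contradicts (iv).
\end{proof}

\section{Operators with dense range}\label{sec-operators}

We now isolate the features shared by the three kinds of function spaces that
we are going to construct.

\begin{definition}\label{modelled}
Let $A\sub\kappa$. A Banach space $X$ is \emph{of type $A$} if there are
vectors $(x_p)_{p\in P_A}$ in $X$, a bounded family $(x_w^*)_{w\in W}$ in
$X^*$, a subspace $X_0\sub X$ and a norm separable subspace $Y\sub X^*$ such
that:
\begin{enumerate}[(T1)]
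\item $x_w^*(x_b)=e(w,b)$ for all $w\in W$ and $b\in\bigcup_{i\in A}\cB_i$;
\item $X_0+\operatorname{span}\{x_p:p\in P_A\}$ is dense in $X$;
\item every $\phi\in X^*$ can be written as $\psi+y$, where $y\in Y$, $\psi$
vanishes on $X_0$, and $p\mapsto\psi(x_p)$ has bounded variation on $P_A$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{operators}
Let $X$ be of type $B$ and $X'$ of type $A$, where $A\not\sub B$. Then no
bounded linear operator from a closed subspace of $X$ into $X'$ has dense
range.
\end{proposition}

\begin{proof}
Suppose that $E\sub X$ is a closed subspace and $T:E\to X'$ is a bounded linear
operator with dense range. Fix $i\in A\sm B$. Let $(x_p)_{p\in P_B}$, $X_0$ and
$Y$ satisfy (T2) and (T3) in $X$. Let $(x'_b)_{b\in\cB_i}$ and
$(x_w^*)_{w\in W}$ be given by (T1) in $X'$.

By the Hahn--Banach theorem, extend each $x_w^*\circ T$ to a functional
$\phi_w\in X^*$ of the same norm. Let $C>0$ bound all the norms $\|x_w^*\|$ and
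$\|\phi_w\|$. Write $\phi_w=\psi_w+y_w$ as in (T3), and put
$F_w(p)=\psi_w(x_p)$.

For $b\in\cB_i$, choose $z_b\in E$ with $\|Tz_b-x'_b\|\le 1/(16C)$. By (T2)
there is a vector
\[f_b=u_b+\sum_{p\in P_B}c_b(p)x_p\]
such that $u_b\in X_0$, the function $c_b:P_B\to\bQ$ is finitely supported, and
$\|f_b-z_b\|\le 1/(16C)$. Define $y_b^*\in Y^*$ by $y_b^*(y)=y(f_b)$. For all
$w\in W$ and $b\in\cB_i$ we then have
\[\langle c_b,F_w\rangle+y_b^*(y_w)=\psi_w(f_b)+y_w(f_b)=\phi_w(f_b)\]
and
\[|\phi_w(f_b)-e(w,b)|\le|\phi_w(f_b-z_b)|+|x_w^*(Tz_b-x'_b)|\le 1/8 .\]
This contradicts Theorem \ref{key}.
\end{proof}

\section{Three families of compact spaces}\label{sec-compacta}

Throughout this section $A$ and $B$ are nonempty subsets of $\kappa$.

\subsection{Scattered spaces of height 3}

For $p\in P_A$ let
\[U_p=\{z\in P_A:\emptyset\ne z\ini p\}.\]
We topologize $P_A\sm\{\emptyset\}$ by making the points of $W$ isolated, and
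taking the sets $U_b\sm U_{b|n}$, $n<\omega$, as a neighborhood base at an
infinite sequence $b$. This space is Hausdorff, and the sets $U_p$ are compact
and open. Let $K_A$ be its one-point compactification, with the empty sequence
$\emptyset$ serving as the point at infinity. Thus $K_A=P_A$ as a set.

\begin{proposition}\label{scattered}
The space $K_A$ is scattered of height $3$, it has weight and cardinality
$\kappa$, and $C(K_A)$ is of type $A$. If $A\sub B$, then $K_A$ is a continuous
image of $K_B$.
\end{proposition}

\begin{proof}
The first derivative of $K_A$ is the one-point compactification of the infinite
discrete space $\bigcup_{i\in A}\cB_i$, so the height is $3$. The space has
cardinality $\kappa$ and $\kappa$ isolated points, so its weight is $\kappa$.

Let $x_\emptyset=1$, and let $x_p=1_{U_p}$ for $p\ne\emptyset$. Put
$x_w^*=\delta_w$, $X_0=\{0\}$ and $Y=\{0\}$. Condition (T1) is immediate. The
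functions $x_p$ separate the points of $K_A$. Their span is an algebra, because
$U_p\cap U_q=U_{p\wedge q}$ and $U_\emptyset=\emptyset$. So (T2) follows from
the Stone--Weierstrass theorem. If $\phi=\sum_za_z\delta_z\in C(K_A)^*$, then
for all $p\in P_A$
\[\phi(x_p)=\phi(1)\cdot 1_{\{\emptyset\}}(p)+\sum_{z\ne\emptyset}a_z\,e(z,p).\]
As a function of $p$, this is an absolutely summable combination of
characteristic functions of convex sets. Hence (T3) holds.

For $A\sub B$, define $\pi:K_B\to K_A$ to be the identity on $P_A$ and to send
all other points to $\emptyset$. Then $\pi$ is onto, and $\pi^{-1}(U_p)=U_p$
for $p\in P_A$. These sets and their complements generate the topology of
$K_A$, so $\pi$ is continuous.
\end{proof}

\subsection{Compact lines}

Let $L_A$ be the set of all nonempty downward closed subsets of $(P_A,\prec)$,
linearly ordered by inclusion. It is a closed subset of $\{0,1\}^{P_A}$, and we
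give it the subspace topology. Put $O_p=\{I\in L_A:p\in I\}$.

\begin{proposition}\label{lines}
The space $L_A$ is a zero-dimensional compact line of weight $\kappa$, and
$C(L_A)$ is of type $A$. If $A\sub B$, then $L_A$ is a continuous image of
$L_B$.
\end{proposition}

\begin{proof}
For $J\in L_A$, the rays
\[\{I:I\supsetneq J\}=\bigcup_{p\notin J}O_p,\qquad
\{I:I\subsetneq J\}=\bigcup_{p\in J}(L_A\sm O_p)\]
are open. So the order topology, which is Hausdorff, is contained in the
compact topology of $L_A$, and the two coincide. The $\kappa$ distinct clopen
sets $O_p$ generate the algebra of clopen sets, so the weight is $\kappa$.

Let $x_p=1_{O_p}$, $X_0=\{0\}$ and $Y=\{0\}$. We have $x_\emptyset=1$, and
$x_px_q=x_q$ for $p\preceq q$. These functions separate points, so (T2) follows
from the Stone--Weierstrass theorem. For a positive measure $\phi$, the
function $p\mapsto\phi(x_p)$ is bounded and nonincreasing. The Jordan
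decomposition now gives (T3). For $w\in W$, the sets
\[I_w=\{p\in P_A:p\prec w\},\qquad J_w=I_w\cup\{p\in P_A:w\ini p\}\]
belong to $L_A$. The functionals $x_w^*=\delta_{J_w}-\delta_{I_w}$ have norm
$2$ and satisfy (T1).

If $A\sub B$, then $I\mapsto I\cap P_A$ is a continuous map from $L_B$ to
$L_A$. It is onto, since each $J\in L_A$ is the image of its downward closure
in $P_B$.
\end{proof}

\subsection{Separable scattered spaces of height 4}

Assume in this subsection that $\kappa\le 2^\omega$. We will realize $K_A$ as
the remainder of a compactification of a countable discrete space. For this we
adapt the familiar almost disjoint family of branches of the binary tree.

Fix distinct $r_\alpha\in\{0,1\}^\omega$ for $\alpha\le\kappa$. Let $D$ be the
countable set of all $n$-tuples of binary words of a common length $m$, where
$1\le n\le m<\omega$. We regard $D$ as disjoint from $K_A$. For $p\in P_A$ put
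\[V_p=\big\{\big(r_{p(0)}|m,\dots,r_{p(n-1)}|m\big):
1\le n\le m<\omega,\ n\le|p|\big\}\sub D .\]
In particular, $V_\emptyset=\emptyset$.

\begin{lemma}\label{V}
Let $p,q\in P_A$.
\begin{enumerate}[\rm(a)]
\item If $p$ is a proper initial segment of $q$, then $V_p\sub V_q$ and
$V_q\sm V_p$ is infinite.
\item The set $(V_p\cap V_q)\sm V_{p\wedge q}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $V_q$ contains infinitely many tuples of length $|p|+1$,
while $V_p$ contains none. Part (b) is trivial if $p\ini q$ or $q\ini p$.
Otherwise let $l=|p\wedge q|$, and choose $m_0$ with
$r_{p(l)}|m_0\ne r_{q(l)}|m_0$. Consider an $n$-tuple of words of length $m$
lying in $V_p\cap V_q$. If $n\le l$, it belongs to $V_{p\wedge q}$. If $n>l$,
then $n\le m<m_0$, and there are only finitely many such tuples.
\end{proof}

Let $\wh K_A=K_A\cup D$, with the topology generated by the sets
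$\wh U_p=U_p\cup V_p$ for $p\in P_A$, the singletons of points of $D$, and the
complements of all these sets.

\begin{proposition}\label{separable}
The space $\wh K_A$ is a separable scattered compact space of height $4$ and
weight $\kappa$, and $C(\wh K_A)$ is of type $A$. If $A\sub B$, then $\wh K_A$
is a continuous image of $\wh K_B$.
\end{proposition}

\begin{proof}
The generating clopen sets separate points, so $\wh K_A$ is Hausdorff. They
induce the original topology on $K_A$. To prove compactness, it is therefore
enough to show that every free ultrafilter $\cU$ on $D$ converges. Let
\[J=\{p\in P_A:V_p\in\cU\}.\]
If $J$ is empty, then $\cU$ converges to the point $\emptyset$. Otherwise take
$z\in J$ of least length, and note that $z\ne\emptyset$. By Lemma \ref{V}, the
set $J$ is closed under extensions and under $\wedge$. Hence
$J=\{p\in P_A:z\ini p\}$. This means that $V_p\in\cU$ if and only if
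$z\in\wh U_p$, so $\cU$ converges to $z$.

Next we check that $D$ is dense. Every neighborhood of a point
$z\in K_A\sm\{\emptyset\}$ contains all but finitely many elements of a set
\[V_z\sm(V_{p_1}\cup\dots\cup V_{p_k}),\]
where $z\not\ini p_l$ for each $l$. Let $t$ be the longest of the sequences
$z\wedge p_l$, or $t=\emptyset$ if $k=0$. Then $t$ is a proper initial segment
of $z$. By Lemma \ref{V}, the displayed set contains all but finitely many
elements of the infinite set $V_z\sm V_t$. So $z$ is in the closure of $D$. The
same is true of the point $\emptyset$, as it is not isolated in $K_A$.

Consequently $\wh K_A$ is separable and its first derivative is $K_A$. It is
thus scattered of height $4$, and its weight and cardinality equal $\kappa$.

Let $x_\emptyset=1$, let $x_p=1_{\wh U_p}$ for $p\ne\emptyset$, and let
$x_w^*=\delta_w$. Let $X_0$ consist of the functions vanishing on $K_A$, and
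let $Y=\ell_1(D)$ be the space of measures concentrated on $D$. Condition (T1)
is clear. Restriction to $K_A$ is a quotient map onto $C(K_A)$ with kernel
$X_0$, and it sends the functions $x_p$ to those used in Proposition
\ref{scattered}. This gives (T2). For (T3), split a measure $\phi$ into its
parts $\psi$ on $K_A$ and $y$ on $D$. Then $\psi$ vanishes on $X_0$, and
$p\mapsto\psi(x_p)$ has bounded variation by the proof of Proposition
\ref{scattered}.

For $A\sub B$, extend the map $\pi:K_B\to K_A$ from that proof by the identity
on $D$. The extension is onto. It is continuous because the preimage of
$\wh U_p$ is $\wh U_p$ for $p\in P_A$, and the preimage of $\{d\}$ is $\{d\}$
for $d\in D$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (a), (b) and (c), let $\Omega_A$ be $K_A$, $L_A$ and $\wh K_A$,
respectively. By Propositions \ref{scattered}, \ref{lines} and \ref{separable},
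we have $\Omega_A\in\cK$, the space $C(\Omega_A)$ is of type $A$, and (1)
implies (2). Composition with a continuous surjection is an isometric
embedding, so (2) implies (3). The inverse of an isomorphic embedding, defined
on its range, shows that (3) implies (4). Finally, (4) implies (1) by
Proposition \ref{operators}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{antichain}]
Identify $\kappa$ with $\kappa\times\{0,1\}$. The graphs of the functions from
$\kappa$ to $\{0,1\}$ then form a family of $2^\kappa$ nonempty sets, none of
which is included in another. If $C(\Omega_A)$ is isomorphic to a subspace of a
quotient of $C(\Omega_B)$, then the preimage of this subspace in $C(\Omega_B)$
can be mapped onto $C(\Omega_A)$ by a bounded operator. So condition (4) holds,
and $A\sub B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Corollary \ref{antichain}, applied to class (a), gives at least $2^\kappa$
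types in all three statements. For the upper bound, note that all the Banach
spaces in question have density at most $\kappa$. A space with a dense family
$(x_\xi)_{\xi<\kappa}$ is determined up to isometry by the function
$c\mapsto\|\sum_\xi c(\xi)x_\xi\|$ on the set of finitely supported
$c:\kappa\to\bQ$. There are at most $(2^\omega)^\kappa=2^\kappa$ such
functions.
\end{proof}

\section{Final remarks}\label{sec-remarks}

\subsection{Other notions of equivalence}

Deville, Godefroy and Zizler \cite{DGZ90} proved that $C(K)$ is Lipschitz
equivalent to a space $c_0(\Gamma)$ whenever $K$ is scattered of finite height.
Together with Corollary \ref{antichain}, this shows that for every uncountable
$\kappa$ the Lipschitz class of $c_0(\kappa)$ alone contains $2^\kappa$ Banach
spaces, none of which is isomorphic to a subspace of a quotient of another.

Let $C_p(K)$ denote $C(K)$ with the topology of pointwise convergence. By the
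closed graph theorem, a continuous linear map between two such spaces is
bounded for the supremum norms. So if $A\not\sub B$, there is no continuous
linear surjection from $C_p(\Omega_B)$ onto $C_p(\Omega_A)$. In particular,
each class in Theorem \ref{main} gives $2^\kappa$ spaces $C_p(K)$ that are
pairwise not linearly homeomorphic.

\subsection{Smaller classes of compact spaces}

The lines $L_A$ are not separable, and by \cite[Theorem 1.3]{KKM26} this cannot
be avoided in \textsf{ZFC} for $\kappa=\omega_1$. Our results do not determine
the number of types for separable compact lines of weight $\kappa$ when
$2^\kappa=2^\omega$. We also do not know the answer to the following question.

\begin{question}
Let $\kappa$ be an uncountable cardinal. Are there $2^\kappa$ pairwise
nonisomorphic spaces $C(K)$ with $K$ an Eberlein compact space of weight
$\kappa$?
\end{question}

\end{document}
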